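\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}[1]{\mathrm{Tr}\left[#1\right]}
\newcommand{\R}{\mathbb{R}}

\title{A Maximum-Determinant Proof of the\\ Restricted Invertibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Spielman--Srivastava form of the Restricted Invertibility Theorem,
with the same constants, by a single extremal choice. Subtract the desired
eigenvalue bound from the diagonal of the Gram matrix, rescale, and take a
positive definite principal submatrix of largest determinant. Cramer's rule, a
Schur complement and one trace computation show that this submatrix is large.
The corresponding local search is a deterministic polynomial time algorithm.
\end{abstract}

\section{Introduction}
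The subject of this note is the following result of Bourgain and Tzafriri.
Throughout, $\|\cdot\|_2$ is the operator norm and $\|\cdot\|_F$ is the
Frobenius norm.

\begin{theorem}[Restricted Invertibility \cite{bt87}]\label{thm:bt}
For some absolute constants $c,d>0$, every $n\times n$ matrix $L$ with unit
columns $Le_1,\dots,Le_n$ has a set $\sigma\subset[n]$ of at least
$cn/\|L\|_2^2$ column indices such that
\[
  \Big\|\sum_{i\in\sigma}a_iLe_i\Big\|^2\ge d\sum_{i\in\sigma}|a_i|^2
  \qquad\text{for all scalars } a_i.
\]
\end{theorem}

The theorem is a basic tool in Banach space theory and convex geometry, and is
closely tied to column subset selection \cite{tropp}. Vershynin \cite{versh}
extended it to arbitrary decompositions of the identity, with the stable rank
$\|L\|_F^2/\|L\|_2^2$ governing the size of $\sigma$.

Spielman and Srivastava \cite{ss} obtained asymptotically sharp constants by the
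barrier method of \cite{bss}. They add one vector at a time while lowering a
barrier, and control a potential by estimating squared resolvents separately on
the range and kernel of the current matrix. Marcus, Spielman and Srivastava
\cite{mss} gave another proof, which combines interlacing families with a bound
on the roots of an expected characteristic polynomial. Ravichandran \cite{ravi}
gave a variant that deletes one index at a time and moves a barrier along the
derivatives of the characteristic polynomial. Naor and Youssef \cite{ny}
recovered the result up to constant factors using a maximum-volume subset, the
Sauer--Shelah lemma and the little Grothendieck inequality. These last three
papers also prove refinements in terms of other Schatten norms, which we do not
pursue.

Our proof needs no induction, moving barrier, eigenvalue interlacing or
real-rooted polynomials. It chooses $\sigma$ once, and compares it with the sets
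obtained by adding or deleting one index. The result is Theorem~2 of \cite{ss},
except that the bound on $|\sigma|$ no longer has to be rounded down.

\begin{theorem}\label{mainthm}
Let $v_1,\dots,v_m\in\R^n$ satisfy $\sum_i v_iv_i^T=I$, let $L$ be a nonzero
linear operator on $\ell_2^n$, and let $0<\epsilon<1$. Then some
$\sigma\subset[m]$ with
\[
  |\sigma|\ge\epsilon^2\frac{\|L\|_F^2}{\|L\|_2^2}
\]
indexes linearly independent vectors $\{Lv_i\}_{i\in\sigma}$, on whose span
\[
  \lambda_{\min}\Big(\sum_{i\in\sigma}(Lv_i)(Lv_i)^T\Big)
  >\frac{(1-\epsilon)^2\|L\|_F^2}{m}.
\]
\end{theorem}

Theorem~\ref{thm:bt}, with $c=\epsilon^2$ and $d=(1-\epsilon)^2$, is the case
$m=n$, $v_i=e_i$.

Choosing vectors of maximal volume is a classical idea, going back to Auerbach's
lemma. Its closest earlier use for this problem is \cite[Lemma~10]{ny}, and Gu and
Eisenstat \cite{ge} use local search on volumes for rank-revealing
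factorizations. From \cite{bss,ss} we borrow the shift of the spectrum by a
barrier and the averaging over all candidate vectors. What appears to be new is
to maximize the \emph{shifted} determinant over sets of \emph{all} sizes.
Optimality under deletion then bounds the trace of the resolvent, and this is why
the barrier can stay fixed.

\section{Proof of the Theorem}
By scaling, assume $\|L\|_2=1$. Put $w_i=Lv_i$ and $T=\|L\|_F^2$, so that
\[
  \sum_{i\le m}w_iw_i^T=LL^T\preceq I
  \qquad\text{and}\qquad
  \sum_{i\le m}\|w_i\|^2=T.
\]
Fix $b,\gamma>0$. For $\sigma\subset[m]$, let $W_\sigma$ be the matrix with
columns $\{w_j\}_{j\in\sigma}$, and define
\[
  H_\sigma=W_\sigma^TW_\sigma-bI,
  \qquad
  \Phi(\sigma)=\frac{\det H_\sigma}{\gamma^{|\sigma|}}.
\]
Call $\sigma$ \emph{admissible} if $H_\sigma$ is positive definite. The empty set
is admissible, with $\Phi(\emptyset)=1$. When an admissible $\sigma$ is
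understood, we write $W=W_\sigma$, $H=H_\sigma$ and
\[
  s_i=\|w_i\|^2-b-w_i^TWH^{-1}W^Tw_i\qquad(i\in[m]).
\]
Terms involving $H^{-1}$ are zero if $\sigma$ is empty. We first record the
effect of changing one index.\footnote{With $A=WW^T$ one has
$s_i=-b\,(1+w_i^T(A-bI)^{-1}w_i)$, so $s_i>0$ is the criterion of
\cite[Lemma~3]{ss} written in terms of the Gram matrix. We do not use that lemma.}

\begin{lemma}\label{lem:move}
Let $\sigma$ be admissible.
\begin{enumerate}
\item[(a)] If $j\in\sigma$, then $\sigma\setminus\{j\}$ is admissible and
  $\Phi(\sigma\setminus\{j\})=\gamma\,(H^{-1})_{jj}\,\Phi(\sigma)$.
\item[(b)] If $s_i>0$, then $i\notin\sigma$, the set $\sigma\cup\{i\}$ is
  admissible, and $\Phi(\sigma\cup\{i\})=(s_i/\gamma)\,\Phi(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Principal submatrices of $H$ are positive definite, so (a) is Cramer's rule. For
(b), note that $s_i$ is the Schur complement of $H$ in
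\[
  B=\begin{pmatrix}H&W^Tw_i\\ w_i^TW&\|w_i\|^2-b\end{pmatrix}.
\]
Hence $B$ is positive definite and $\det B=s_i\det H$. The columns of $W$
together with $w_i$ have the nonsingular Gram matrix $B+bI$, so $i\notin\sigma$
and $B=H_{\sigma\cup\{i\}}$.
\end{proof}

The only estimate we need is a lower bound on the sum of the $s_i$.

\begin{lemma}\label{lem:avg}
If $\sigma$ is admissible, then
$\sum_{i\le m}s_i\ge T-bm-|\sigma|-b\,\tr{H^{-1}}$.
\end{lemma}

\begin{proof}
Since $WH^{-1}W^T\succeq0$, $\sum_iw_iw_i^T\preceq I$ and $W^TW=H+bI$,
\[
  \sum_{i\le m}w_i^TWH^{-1}W^Tw_i
  \le\tr{WH^{-1}W^T}
  =\tr{H^{-1}(H+bI)}
  =|\sigma|+b\,\tr{H^{-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take
\[
  b=\frac{(1-\epsilon)^2T}{m}
  \qquad\text{and}\qquad
  \gamma=\frac{\epsilon(1-\epsilon)T}{m},
\]
and let $\sigma$ maximize $\Phi$ among admissible sets. By Lemma~\ref{lem:move},
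$(H^{-1})_{jj}\le1/\gamma$ for all $j\in\sigma$, and $s_i\le\gamma$ for all
$i\in[m]$. Lemma~\ref{lem:avg} therefore gives
\[
  \gamma m\ge T-bm-\Big(1+\frac b\gamma\Big)|\sigma|.
\]
As $T-bm-\gamma m=\epsilon T$ and $1+b/\gamma=1/\epsilon$, this says that
$|\sigma|\ge\epsilon^2T$. Finally, all eigenvalues of $W^TW$ exceed $b$, because
$\sigma$ is admissible. So the columns of $W$ are independent, and the nonzero
eigenvalues of $WW^T=\sum_{i\in\sigma}w_iw_i^T$ exceed $b$ as well.
\end{proof}

\section*{Remarks}

\paragraph{An algorithm.}
Local search finds an admissible set of the size $k=\lfloor\epsilon^2T\rfloor$
promised in \cite{ss}. Assume $k\ge1$, keep $b$ and $\gamma$ as above, and start
from $\sigma=\emptyset$. While $|\sigma|<k$, delete some $j\in\sigma$ with
$(H^{-1})_{jj}>1/\gamma$ if there is one, and otherwise add an index $i$
maximizing $s_i$.

Deletions increase $\Phi$ and cannot outnumber additions. Put
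$x=1/(1-\epsilon)$. When an index $i$ is added, we have
$\tr{H^{-1}}\le|\sigma|/\gamma$ and $|\sigma|\le\epsilon^2T-1$, so
Lemma~\ref{lem:avg} gives
\[
  \frac{s_i}{\gamma}
  \ge\frac{T-bm-|\sigma|/\epsilon}{\gamma m}
  =1+\frac{\epsilon^2T-|\sigma|}{\epsilon\gamma m}
  \ge1+\frac{x}{\epsilon^2T}
  >1+\frac{x}{k+1}\ge(1+x)^{1/(k+1)}.
\]
By Lemma~\ref{lem:move}, the set stays admissible and $\Phi$ grows by at least
this factor. On the other hand, $H\preceq I$ and $1\le1/\gamma\le xm/k$, so $\Phi$
never exceeds $(xm/k)^k$. Hence there are at most $k(k+1)\log_2(2m/k)$ additions.

The Gram matrix of all the $w_i$ can be computed in $O(m^2n)$ arithmetic
operations. By the block inverse formula, each move changes $H^{-1}$, padded with
zeros, by a rank-one matrix supported on at most $k$ indices. So $H^{-1}$ and all
the $s_i$ can be updated in $O(mk)$ operations. Given $\|L\|_2$, the total cost is
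$O(m^2n+mk^3\log(2m/k))=O(m^2n^2)$. For $m=n$ this matches the $O(n^4)$ bound of
\cite{ss}.

\paragraph{Weights.}
The same proof gives Youssef's weighted theorem \cite{youssef}. For weights
$\alpha_1,\dots,\alpha_m>0$, let $D_\sigma=\mathrm{diag}(\alpha_j)_{j\in\sigma}$.
Use $H_\sigma=W_\sigma^TW_\sigma-bD_\sigma$ and
$\Phi(\sigma)=\det H_\sigma/\det(\gamma D_\sigma)$. Replace $b$ by $b\alpha_i$ in
the definition of $s_i$, and $m$ by $\sum_i\alpha_i$ in the choice of $b$ and
$\gamma$. A maximizer satisfies $\alpha_j(H^{-1})_{jj}\le1/\gamma$ and
$s_i\le\gamma\alpha_i$, and the trace in the proof of Lemma~\ref{lem:avg} becomes
$|\sigma|+b\sum_{j\in\sigma}\alpha_j(H^{-1})_{jj}$. As before,
$|\sigma|\ge\epsilon^2T$, and now
\[
  W_\sigma^TW_\sigma\succ\frac{(1-\epsilon)^2T}{\sum_i\alpha_i}\,D_\sigma.
\]

\end{document}
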